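\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pN}{\partial_{x_N}}
\DeclareMathOperator{\dv}{div}

\title[Dominant convection in heterogeneous media]{Dominant convection in periodic and random media: sharp decay and large-time behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-time behaviour of integrable solutions, of any sign, to $\partial_tu-\dv(A\nabla u)+\pN(|u|^{q-1}u)=0$ in $\R^N$ when the diffusion matrix $A$ is periodic or stationary ergodic and $0<q<1+1/N$, $q\ne1$. This is the nonlinear range missing from the work of Duro and Zuazua (2000) on periodic coefficients. The limit is the source-type solution of an equation that diffuses only across the direction of convection. Its diffusion matrix is obtained by classical homogenization if $q>1$, and by a different rule if $q<1$. The main estimate is the sharp decay rate $t^{-(N+1)/(2q)}$, which we prove for every bounded, measurable, uniformly elliptic matrix $A(t,x)$.
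\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Decay estimates}
Our aim is to describe for large times the solutions of
\begin{equation}\label{eq:main}
\partial_tu-\dv(A(t,x)\nabla u)+\pN(|u|^{q-1}u)=0\quad\text{in }Q:=(0,\infty)\times\R^N,\qquad u(0)=u_0,
\end{equation}
with $u_0\in L^1(\R^N)\cap L^\infty(\R^N)$, when convection is nonlinear and \emph{dominant}, that is, when
\begin{equation}\label{eq:range}
0<q<q_*:=1+\tfrac1N,\qquad q\neq1.
\end{equation}
The matrix $A$ is measurable, not necessarily symmetric, and satisfies, for some $\nu>0$,
\begin{equation}\label{eq:ell}
A\xi\cdot\xi\ge\nu|\xi|^2,\qquad|A\xi|\le\nu^{-1}|\xi|\qquad\text{for all }\xi\in\R^N.
\end{equation}
Solutions are understood in the weak sense of Definition~\ref{def:sol}. They may change sign, and they conserve the mass $M:=\int u_0$. Convection along any other nonzero constant vector reduces to~\eqref{eq:main} by a rotation and a parabolic dilation. We write $x=(x',x_N)$, $f(s):=|s|^{q-1}s$, and
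\[
\alpha:=\frac{N+1}{2q},\qquad\beta:=\alpha-\frac{N-1}2=1-\alpha(q-1).
\]

In the range~\eqref{eq:range} we have $\alpha>N/2$ and $\beta>1/2$. Our first theorem says that solutions then decay faster than those of the heat equation, however rough the medium is.

\begin{theorem}\label{thm:decay}
Let $q>0$, $q\ne1$, and assume~\eqref{eq:ell}. Every solution of~\eqref{eq:main} satisfies
\begin{equation}\label{eq:decay}
\|u(t)\|_{L^\infty(\R^N)}\le C(N,q,\nu)\,\|u_0\|_{L^1(\R^N)}^{1/q}\,t^{-\alpha}\qquad\text{for all }t>0.
\end{equation}
If moreover $q<q_*$ and $M\ne0$, then $\inf_{t\ge1}t^\alpha\|u(t)\|_{L^\infty(\R^N)}>0$.
\end{theorem}

For $A=I$ this rate was found by Escobedo, V\'azquez and Zuazua~\cite{EVZ1,EVZ2} when $1<q<q_*$; see~\cite{Lau,EIQ} for $1-1/N<q<1$. Those proofs rely on a one-sided bound of Ole\u{\i}nik type for $\pN(u^{q-1})$. It is obtained by differentiating the equation, and is not available for variable coefficients.

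We replace it by a De Giorgi iteration. The gain of integrability comes from a functional that pairs a truncation of $u$ with the primitive in $x_N$ of a lower truncation. In one dimension, interaction functionals of this kind go back to Varadhan; see Golse and Perthame~\cite{GP}. Here the primitive has to be cut off in order to absorb the transverse diffusion, and the lines on which it is large are controlled by a Sobolev inequality in $x'$. De Giorgi's method was applied to inviscid conservation laws, with other sources of integrability, in~\cite{Sil,SS}.

\subsection{Large-time behaviour}
The asymptotic profiles solve the \emph{reduced problem}
\begin{equation}\label{eq:reduced}
\partial_tU-\dv_{x'}(B\nabla_{x'}U)+\pN f(U)=0\quad\text{in }Q,\qquad U(0)=M\delta_0,
\end{equation}
where $B$ is a constant $(N-1)\times(N-1)$ matrix with positive definite symmetric part. There is no diffusion term if $N=1$.

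\begin{proposition}\label{prop:source}
Assume~\eqref{eq:range} and $M\ge0$. Problem~\eqref{eq:reduced} has exactly one source-type solution $U_M$ in the sense of Definition~\ref{def:entropy}, and $U_M(t,x)=t^{-\alpha}U_M(1,t^{-1/2}x',t^{-\beta}x_N)$.
\end{proposition}

For $M<0$ we set $U_M:=-U_{-M}$. Up to the formulation of the entropy condition, this result is due to Liu and Pierre~\cite{LP} and to~\cite{EVZ2} for $q>1$, and to Lauren\c{c}ot~\cite{Lau} and Endal, Ignat and Quir\'os~\cite{EIQ} for $1-1/N<q<1$. We prove the version we need by the comparison of shifted primitives used in~\cite{EVZ2,EIQ}.

We next describe the media. Let $(\Omega,\mathbb P)$ be a probability space with $L^2(\Omega)$ separable, and let $(T_y)_{y\in\R^N}$ be a jointly measurable, measure-preserving, ergodic action of $\R^N$ on it. Let $\bA$ be a matrix-valued random variable satisfying~\eqref{eq:ell}. We consider coefficients
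\begin{equation}\label{eq:medium}
A(t,x)=\bA(T_x\omega)+P(t,x),\qquad P(\lambda t,\lambda^{1/2}x',\lambda^\beta x_N)\to0\ \text{ in }L^1_{\rm loc}(Q)\text{ as }\lambda\to\infty.
\end{equation}
The main case is $P=0$, but $P$ may be any perturbation that tends to zero uniformly as $t\to\infty$ or as $|x|\to\infty$. \emph{Periodic media} correspond to translations on $\Omega=\R^N/\Lambda$, with $\Lambda$ an arbitrary lattice.

Let $\mathcal S$ be the set of bounded random variables $g$ for which the functions $y\mapsto g(T_y\omega)$ are smooth, with each derivative bounded uniformly in $y$ and $\omega$. Their gradient at $y=0$ is denoted by $\nabla g=(\partial_1g,\dots,\partial_Ng)$. We introduce two closed subspaces of $L^2(\Omega)^N$,
\[
\mathcal V_{\rm slow}:=\overline{\{\nabla g:g\in\mathcal S\}},\qquad
\mathcal V_{\rm fast}:=\overline{\{\nabla g:g\in\mathcal S,\ \partial_Ng=0\}},
\]
and put $\mathcal V:=\mathcal V_{\rm slow}$ if $q>1$, $\mathcal V:=\mathcal V_{\rm fast}$ if $q<1$. For $j<N$, the Lax--Milgram lemma gives a unique $\xi^j\in\mathcal V$ such that
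\begin{equation}\label{eq:cell}
\E[\bA(e_j+\xi^j)\cdot\xi]=0\quad\text{for all }\xi\in\mathcal V,
\end{equation}
and we define the \emph{effective matrix}
\begin{equation}\label{eq:B}
B_{ij}:=\E[\bA(e_j+\xi^j)\cdot e_i]=\E[\bA(e_j+\xi^j)\cdot(e_i+\xi^i)],\qquad i,j<N.
\end{equation}
Elements of $\mathcal V$ have mean zero, so the symmetric part of $B$ is at least $\nu I$. We can now state our main result.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:range} and~\eqref{eq:ell}. In each of the following cases, every solution of~\eqref{eq:main} satisfies
\begin{equation}\label{eq:conv}
t^{\alpha(1-\frac1p)}\|u(t)-U_M(t)\|_{L^p(\R^N)}\to0\quad\text{as }t\to\infty,\quad\text{for all }p\in[1,\infty).
\end{equation}

\noindent{\rm (a)} $N=1$, with no further assumption on $A$.

\noindent{\rm (b)} $N\ge2$, $A$ is of the form~\eqref{eq:medium} with $\omega\in\Omega_0$, and $B$ is given by~\eqref{eq:B}. Here $\Omega_0$ is a set of probability one that does not depend on $q$, $P$ or $u$. For periodic media, $\Omega_0=\Omega$.
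\end{theorem}

For $A=I$ the large-time behaviour was obtained in~\cite{EZ} for $q\ge q_*$, in~\cite{EVZ1,EVZ2,Car} for $1<q<q_*$, and, for nonnegative solutions, in~\cite{Lau,EIQ} for $1-1/N<q<1$; see also the notes~\cite{Zua}. Duro and Zuazua~\cite{DZ2} treated periodic matrices when $q\ge q_*$. The scaling is then parabolic, and the limit solves an equation with the full homogenized diffusion. The results on asymptotically constant coefficients~\cite{DZ1,DC} and on periodic fluxes~\cite{Dal} also concern the parabolic scaling. To our knowledge, neither the decay rate nor the profile was known for heterogeneous media in the range~\eqref{eq:range}.

\begin{remark}
(a) If $q>1$, $B$ is the transverse block of the usual homogenized matrix. If $q<1$, one first averages $\bA$ along the lines parallel to $e_N$ and then homogenizes in $x'$. The reason is that the speed $f'(u)$ tends to infinity as the solution decays. Averaging along a fast flow is familiar in linear problems~\cite{BGW,HHR}. If the flow $(T_{se_N})_{s\in\R}$ is ergodic, as in any mixing medium, then $\mathcal V_{\rm fast}=\{0\}$ and $B$ is the transverse block of $\E\bA$.

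\noindent(b) The two rules do differ. For $N=2$ and $A=a(x_1+x_2)I$ with $a$ periodic, we get $B=\frac12(\langle a\rangle+\langle1/a\rangle^{-1})$ if $q>1$ and $B=\langle a\rangle$ if $q<1$, where $\langle\cdot\rangle$ is the mean over a period. The difference is visible in the profile, since $\int_\R U_M(t)\dd x_N$ is a Gaussian with covariance $t(B+B^T)$.

\noindent(c) For $q>1$ the theorem also covers the convection term $\dv(b(x)f(u))$, where $b$ is bounded and $b_i=\delta_{iN}+\sum_j\partial_{x_j}H_{ij}$ with $H$ bounded and skew-symmetric. Every bounded periodic incompressible field with mean $e_N$ is of this form. Indeed, $u$ then solves~\eqref{eq:main} with the matrix $A+f'(u)H$, and $f'(u)H\to0$ uniformly by Theorem~\ref{thm:decay}.

\noindent(d) Some hypothesis like~\eqref{eq:medium} is needed if $N\ge2$. For $A=a(t)I$, the function $\int_\R u\dd x_N$ solves the heat equation in the time variable $\int_0^ta$. Hence~\eqref{eq:conv} fails for every $B$ if $M\ne0$ and $t^{-1}\int_0^ta$ has no limit.

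\noindent(e) The condition $q>1-1/N$ is imposed in~\cite{EIQ} to ensure conservation of mass. Since convection acts in a single direction, it can be dropped; see Lemma~\ref{lem:basic}(c).
\end{remark}

\subsection{Some open problems}

\noindent\textsc{Arbitrary media.} Let $N\ge2$ and assume only~\eqref{eq:range} and~\eqref{eq:ell}. There need not be a self-similar limit, but it may still be true that any two solutions with the same mass approach each other in $L^1$.

\noindent\textsc{Other velocity fields.} The reduction in (c) above fails for compressible fields. It also fails for $q<1$, since $f'(u)H$ is then unbounded. In both cases the transverse spreading might be faster than $t^{1/2}$.

\noindent\textsc{Rates.} Our proof of~\eqref{eq:conv} is by compactness and gives no rate, even for periodic media.

\subsection{Organization of the paper}
Section~\ref{sec:weak} contains the basic properties of solutions. Theorem~\ref{thm:decay} and a tail estimate are proved in Section~\ref{sec:decay}, and the uniqueness part of Proposition~\ref{prop:source} in Section~\ref{sec:unique}. In Section~\ref{sec:hom} we pass to the limit in the rescaled equation. Section~\ref{sec:final} completes the proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:source}.

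\section{Weak formulation}\label{sec:weak}

In this section $q>0$ is arbitrary. From now on $\|\cdot\|_p$ is the norm of $L^p(\R^N)$, and $s^\pm:=\max\{\pm s,0\}$.

\begin{definition}[Solution]\label{def:sol}
A \emph{solution} of~\eqref{eq:main} is a function
\[
u\in L^\infty((0,\infty);L^1(\R^N)\cap L^\infty(\R^N))\cap C([0,\infty);L^2_{\rm loc}(\R^N)),\qquad\nabla u\in L^2(Q),
\]
that satisfies the equation in $\mathcal D'(Q)$ and has $u(0)=u_0$.
\end{definition}

If $f$ is replaced by a Lipschitz function vanishing at $0$, the theory is classical~\cite{LSU}. There is a unique solution; it lies in $C([0,\infty);L^1(\R^N))$, conserves mass, obeys the maximum principle and the bound $2\nu\iint_Q|\nabla u|^2\le\|u_0\|_2^2$, and the solution map is an $L^1$-contraction. If such fluxes converge uniformly to $f$ on the range of the solutions, these bounds and the Aubin--Lions lemma give a subsequence converging a.e. to a solution of~\eqref{eq:main}. Thus solutions exist. We will not need uniqueness for data that change sign. Note that $-u$ is a solution whenever $u$ is.

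Let $\eta\in C^1(\R)$ be piecewise $C^2$, and set
\[
\psi_\eta(s):=\int_0^s\eta'f'=\eta'(s)f(s)-\int_0^s\eta''f.
\]
Locally in time, $u\in L^2(H^1_{\rm loc})$ and $\partial_tu\in L^2(H^{-1}_{\rm loc})$. We may therefore test the equation with $\eta'(u)\varphi$, for $\varphi$ Lipschitz with compact support. The second expression for $\psi_\eta$ gives
\begin{equation}\label{eq:entropy}
\partial_t\eta(u)+\pN\psi_\eta(u)=\dv(A\nabla\eta(u))-\eta''(u)A\nabla u\cdot\nabla u.
\end{equation}
If $\eta$ vanishes near $0$, all the functions involved vanish outside a set of finite measure in $(0,T)\times\R^N$, and hence are integrable there. In that case~\eqref{eq:entropy} can be tested, between any two times, with any bounded Lipschitz function of $x$.

\begin{lemma}\label{lem:basic}
Let $u$ be a solution of~\eqref{eq:main}.

\noindent{\rm (a) (Energy estimate)} Let $\eta\in C^1(\R)$ be convex and piecewise $C^2$ away from $0$, with $\eta(0)=\eta'(0)=0$. For $0\le s<t$,
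\[
\int\eta(u(t))+\nu\int_s^t\!\!\int_{\{u\ne0\}}\eta''(u)|\nabla u|^2\le\int\eta(u(s)).
\]
In particular, $\|u^\pm(t)\|_p$ is nonincreasing for all $p\in[1,\infty]$.

\noindent{\rm (b) (Weighted estimate)} If $p>1$ and $\zeta=\zeta(x)\ge0$ is bounded and Lipschitz,
\[
\int|u(t)|^p\zeta^2\le\int|u_0|^p\zeta^2+C(p,q,\nu)\int_0^t\!\!\int\big(|u|^p|\nabla\zeta|^2+|u|^{p+q-1}\zeta|\pN\zeta|\big).
\]

\noindent{\rm (c) (Mass conservation)} $\int u(t)=\int u_0$ for all $t>0$.
\end{lemma}

\begin{proof}
(a) For $\kappa>0$ define $\eta_\kappa$ by $\eta_\kappa''=\eta''\mathbf 1_{\{|s|>\kappa\}}$ and $\eta_\kappa(0)=\eta_\kappa'(0)=0$. We test~\eqref{eq:entropy} for $\eta_\kappa$ with the constant $1$ and let $\kappa\to0$, using monotone convergence. The choice $\eta=(s^\pm)^p$ gives the last assertion for $1<p<\infty$, and the endpoints follow as limits.

(b) For $\eta=|s|^p$ we have $(\eta_\kappa')^2\le C|s|^p\eta_\kappa''$ and $|\psi_{\eta_\kappa}|\le C|s|^{p+q-1}$. We test with $\zeta^2$, bound $2|\eta_\kappa'(u)||A\nabla u|\zeta|\nabla\zeta|$ by $\nu\eta_\kappa''(u)|\nabla u|^2\zeta^2+C|u|^p|\nabla\zeta|^2$, and let $\kappa\to0$.

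(c) Let $\zeta_R(x):=\zeta(x'/R,x_N/R^K)$, where $\zeta\in C_c^\infty(\R^N)$ equals $1$ near the origin and $K,R\ge1$. Its support $S$ has measure $CR^{N-1+K}$. With $r:=\min\{q,1\}$, H\"older's inequality gives
\begin{equation}\label{eq:cutoff}
\int|f(u)||\pN\zeta_R|\le CR^{-K}|S|^{1-r}=CR^{(N-1)(1-r)-Kr}.
\end{equation}
We fix $K$ so large that this exponent is negative. Since $\nabla u=0$ a.e. on $\{u=0\}$, part (a) with $\eta=|s|^p$, $1<p<2$, yields
\[
\int_0^t\!\!\int|\nabla u||\nabla\zeta_R|\le\frac CR\Big(\int_0^t\!\!\int_{\{u\ne0\}}|u|^{p-2}|\nabla u|^2\Big)^{1/2}\Big(\int_0^t\!\!\int_S|u|^{2-p}\Big)^{1/2}\le\frac{C(p,t,u)}R|S|^{\frac{p-1}2}.
\]
This tends to $0$ as $R\to\infty$ if $p$ is close to $1$. It remains to test the equation with $\zeta_R$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
For $0\le v_0\in L^1(\R^N)\cap L^\infty(\R^N)$ there is exactly one solution $v$ with datum $v_0$. It is nonnegative, and every solution with $u_0\le v_0$ satisfies $u\le v$.
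\end{lemma}

\begin{proof}
For $\kappa>0$ let $f_\kappa$ be a smooth Lipschitz function such that
\begin{equation}\label{eq:fk}
f_\kappa(s)=f(s+\kappa)-f(\kappa)\qquad\text{for }0\le s\le\|v_0\|_\infty,
\end{equation}
and let $w_\kappa\ge0$ be the solution with flux $f_\kappa$ and datum $v_0$. Then $w_\kappa+\kappa$ satisfies the equation in~\eqref{eq:main}. Let $z:=(u-w_\kappa-\kappa)^+\le u^+$. Where $z>0$, both $u$ and $w_\kappa+\kappa$ lie in $[\kappa,\|u_0\|_\infty]$, so $|f(u)-f(w_\kappa+\kappa)|\le C_\kappa z$. We test the difference of the equations with $z$ times a cut-off, and remove the cut-off, to get
\[
\tfrac12\|z(t)\|_2^2+\nu\int_0^t\|\nabla z\|_2^2\le C_\kappa\int_0^t\|z\|_2\|\nabla z\|_2.
\]
By the inequalities of Young and Gr\"onwall, $z=0$. Along a sequence $\kappa\to0$, chosen independently of $u$, $w_\kappa$ converges to a solution $v\ge0$ with datum $v_0$, and $u\le v$. If $u_0=v_0$, the two solutions have the same mass, so they coincide.
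\end{proof}

\section{Sharp decay and tail control}\label{sec:decay}

Let $q>0$, $q\ne1$, and $\gamma:=2/(N+1)$. We will use the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\int_{\R^n}|w|^{2+4/n}\le C_n\Big(\int_{\R^n}w^2\Big)^{2/n}\int_{\R^n}|\nabla w|^2,\qquad w\in H^1(\R^n).
\end{equation}

\subsection{The decay estimate}
In this subsection the constants implied by $\lesssim$ depend only on $N$, $q$ and $\nu$. Diffusion alone would give the next lemma with $2/N$ in place of $\gamma$. The improvement for large $E$ is the effect of convection.

\begin{lemma}\label{lem:gain}
Let $u\le2$ be a solution, $1\le k<k+h\le2$, and $E:=\int((u_0-k)^+)^2$. Then
\[
\iint_Q((u-k-h)^+)^2\lesssim h^{-6}E^{1+\gamma}.
\]
\end{lemma}

\begin{proof}
\noindent(i) \emph{Two truncations.} Let $z_1:=(u-k)^+$, $z_2:=(u-k-h)^+$, and
\[
\eta_i:=z_i^2,\qquad J_i:=A\nabla\eta_i,\qquad\mu_i:=2A\nabla z_i\cdot\nabla z_i,\qquad e:=|\nabla z_1|^2.
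\]
By~\eqref{eq:entropy} and Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:two}
\partial_t\eta_i+\pN\psi_i=\dv J_i-\mu_i,\qquad\sup_{t\ge0}\int\eta_1(t)\le E,\qquad\iint_Qe\lesssim E,
\end{equation}
where $\psi_i=\eta_i\int_0^12rf'(u-(1-r)z_i)\dd r$ on $\{z_i>0\}$ and $\psi_i=0$ elsewhere. Moreover,
\begin{equation}\label{eq:pointwise}
0\le\eta_2\le\eta_1\le1,\qquad|\psi_i|\lesssim\eta_i,\qquad|J_i|+|\nabla\eta_i|\lesssim\sqrt{\eta_ie},\qquad0\le\mu_i\lesssim e.
\end{equation}
On $\{z_2>0\}$ we have $z_1-z_2=h$ and $\eta_1\ge h^2$. Since $f''$ has the sign $\sigma$ of $q-1$ and $|f''|\gtrsim1$ on $[1,2]$, the formula for $\psi_i$ gives
\begin{equation}\label{eq:coercive}
\sigma(\psi_2\eta_1-\psi_1\eta_2)\gtrsim h\,\eta_1\eta_2\ge h^3\eta_2.
\end{equation}

If $E\le1$, we use $\eta_2\le h^{-4/N}z_1^{2+4/N}$ and~\eqref{eq:GN} with $n=N$. This gives $\iint_Q\eta_2\lesssim h^{-4/N}E^{1+2/N}$, which is enough. From now on $E>1$ and $\ell:=E^\gamma>1$.

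\smallskip
\noindent(ii) \emph{The interaction functional.} We fix $T>0$ and define
\[
V(t,x):=\int_{-\infty}^{x_N}\eta_1(t,x',y)\dd y,\qquad G(V):=\ell\big(1-\exp(-V/\ell)\big),\qquad X:=\int_0^T\!\!\int G'(V)\eta_2.
\]
We claim that
\begin{equation}\label{eq:claim}
\Big|\int_0^T\!\!\int G'(V)(\psi_2\eta_1-\psi_1\eta_2)\Big|\lesssim\ell E+\sqrt{EX}.
\end{equation}

The proof uses only~\eqref{eq:two} and~\eqref{eq:pointwise}. By the Cauchy--Schwarz inequality, these relations survive if $\eta_i,\psi_i,J_i,\mu_i,e$ are convolved in $x$ with a standard mollifier. When the mollifier is removed, $\eta_i$ and $\psi_i$ converge boundedly and in $L^1((0,T)\times\R^N)$, and $V$ converges a.e. along a subsequence. So it suffices to prove~\eqref{eq:claim} for the mollified functions. For these, all the space derivatives belong to $L^1((0,T)\times\R^N)$, and those of $\eta_i$ to $L^\infty((0,T);L^1(\R^N))$. This justifies the computation that follows.

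Write $J_i=(J_i',J_{i,N})$ and
\[
\mathbf J:=\int_{-\infty}^{x_N}J_1'\dd y,\qquad\mathbf m:=\int_{-\infty}^{x_N}\mu_1\dd y,\qquad\mathcal E(t,x'):=\int_\R e\dd x_N.
\]
Integrating the equation for $\eta_1$ in $x_N$, and using~\eqref{eq:pointwise}, we get
\[
\partial_tV=-\psi_1+J_{1,N}+\dv_{x'}\mathbf J-\mathbf m,\qquad|\mathbf J|+|\nabla_{x'}V|\lesssim\sqrt{V\mathcal E},\qquad0\le\mathbf m\lesssim\mathcal E.
\]
Let $I(t):=\int\eta_2G(V)\dd x$, so that $0\le I\le\ell E$. We differentiate $I$ and integrate by parts, using $\pN V=\eta_1$. Omitting the argument $V$, we find
\[
\int G'\,(\psi_2\eta_1-\psi_1\eta_2)=\frac{{\rm d}I}{{\rm d}t}+R_1+R_2+R_3+R_4,
\]
where
\begin{align*}
R_1&:=\int(\mu_2G+\eta_2G'\mathbf m),&R_2&:=\int G'\,(J_2'\cdot\nabla_{x'}V+\nabla_{x'}\eta_2\cdot\mathbf J),\\
R_3&:=\int\eta_2G''\,\nabla_{x'}V\cdot\mathbf J,&R_4&:=\int G'\,(J_{2,N}\eta_1-J_{1,N}\eta_2).
\end{align*}
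We have $0\le G\le\ell$, $0<G'\le1$ and $|G''|=G'/\ell$. Since $\eta_1=\pN V$, on every line parallel to $e_N$,
\[
\int_\R\eta_1G'\dd x_N\le\ell,\qquad\int_\R\eta_1VG'\dd x_N\le\ell^2.
\]
As $\mathcal E$ does not depend on $x_N$, it follows that
\begin{align*}
|R_1|&\lesssim\int(\ell e+\eta_1G'\mathcal E)\lesssim\ell\int e,\\
|R_2|+|R_3|&\lesssim\int\Big(G'\sqrt{e\,\eta_1V\mathcal E}+\ell^{-1}\eta_1VG'\mathcal E\Big)\lesssim\int\big(\ell e+\ell^{-1}\eta_1VG'\mathcal E\big)\lesssim\ell\int e.
\end{align*}
Finally, $|R_4|\lesssim\int G'\sqrt{\eta_2e}$, because $\eta_2\le\eta_1\le1$. Integrating in time we obtain~\eqref{eq:claim}.

We return to the original functions. By~\eqref{eq:coercive} and~\eqref{eq:claim}, $h^3X\lesssim\ell E+\sqrt{EX}$. Since $X\le TE$ is finite, $X\lesssim h^{-6}\ell E$. Now $G'(V)\ge\exp(-1)$ where $V\le\ell$, and $T$ is arbitrary. Hence
\begin{equation}\label{eq:light}
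\iint_{\{V\le\ell\}}\eta_2\lesssim h^{-6}E^{1+\gamma}.
\end{equation}

\smallskip
\noindent(iii) \emph{Lines on which the primitive is large.} If $N=1$, then $V\le E=\ell$ and the proof is complete. If $N\ge2$, let $L(t,x'):=\int_\R z_1^2\dd x_N$. Then $V\le L$, $\int L\dd x'\le E$ and $|\nabla_{x'}\sqrt L|^2\le\mathcal E$. Applying~\eqref{eq:GN} to $\sqrt L$ with $n=N-1$,
\[
\iint_{\{V>\ell\}}\eta_2\le\iint_{\{L>\ell\}}L\dd x'{\rm d}t\le\ell^{-\frac2{N-1}}\iint L^{1+\frac2{N-1}}\dd x'{\rm d}t\lesssim(E/\ell)^{\frac2{N-1}}E=E^{1+\gamma}.
\]
Together with~\eqref{eq:light}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:decay}]
Let $m:=\|u_0\|_1>0$. It is enough to bound $u$ from above.

\smallskip
\noindent(i) \emph{Lowering the maximum.} Assume first that $u_0\le2$. Given $T>0$, we set
\[
k_n:=\tfrac32-2^{-n-1},\qquad t_n:=T(1-2^{-n}),\qquad E_n:=\int((u(t_n)-k_n)^+)^2.
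\]
Then $E_0\le m$. The function $t\mapsto\int((u(t)-k_{n+1})^+)^2$ is nonincreasing, so $E_{n+1}$ is at most its average over $(t_n,t_{n+1})$. Lemma~\ref{lem:gain}, applied from time $t_n$ on, gives
\[
E_{n+1}\le C2^{7n}T^{-1}E_n^{1+\gamma}.
\]
For $T=C_0m^\gamma$ with $C_0:=2^{7/\gamma}C$, induction yields $E_n\le2^{-7n/\gamma}m$. Since $\int((u(T)-\frac32)^+)^2\le E_n$ for all $n$, we conclude that $u(t)\le3/2$ for $t\ge C_0m^\gamma$.

\smallskip
\noindent(ii) \emph{Scaling.} Suppose now that $u(s)\le2k$ for some $s\ge0$ and $k>0$. With $\rho:=k^{1-q}$, the function $k^{-1}u(s+\rho^2t,\rho x)$ solves~\eqref{eq:main} for another matrix satisfying~\eqref{eq:ell}. Its $L^1$-norm is at most $m/(k\rho^N)$. By step (i),
\[
u(t)\le\tfrac32k\qquad\text{for }t-s\ge C_0\rho^2\Big(\frac m{k\rho^N}\Big)^\gamma=C_0\Big(\frac m{k^q}\Big)^\gamma.
\]
Given $K>0$, choose $n$ with $(4/3)^nK\ge\|u_0\|_\infty$, and apply this successively with $2k=(4/3)^jK$ for $j=n,\dots,1$. The waiting times form a geometric progression, with sum at most $C_1(m/K^q)^\gamma$. Thus $u(t)\le K$ for $t=C_1(m/K^q)^\gamma$, which is~\eqref{eq:decay}.
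\end{proof}

\subsection{Tail control}
We set $K_R(t):=\{|x'|<Rt^{1/2},\ |x_N|<Rt^\beta\}$.

\begin{lemma}\label{lem:tail}
Assume~\eqref{eq:range}. For every solution $u$,
\[
\lim_{R\to\infty}\,\sup_{t\ge1}\int_{\R^N\setminus K_R(t)}|u(t)|=0.
\]
\end{lemma}

Since $|K_R(t)|=CR^Nt^\alpha$ and mass is conserved, the lemma gives the lower bound in Theorem~\ref{thm:decay}.

\begin{proof}
Let $v$ and $v_n$ be the solutions with data $|u_0|$ and $|u_0|\mathbf 1_{\{|x|<n\}}$. By Lemma~\ref{lem:comp}, $|u|\le v$ and $v_n\le v$, so that $\|v(t)-v_n(t)\|_1=\int_{|x|>n}|u_0|$. We may therefore assume that $u_0$ is nonnegative and compactly supported. In this proof constants may depend on $u_0$. By~\eqref{eq:decay},
\[
\int u(t)^r\lesssim(1+t)^{-\alpha(r-1)}\qquad\text{for }r\ge1.
\]
We fix $p\in(1,3)$ such that $p+2q-2\ge1$ and $a:=\alpha(p-1)<2\beta$. If $q>1$, any $p$ close to $1$ will do. If $q<1$, we take $p=3-2q$, for which $a=2\beta-2$.

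Let $\zeta:=\min\{|x_N|,n\}$ and $X(t):=\sup_{s\le t}\int u(s)^p\zeta^2$. For $s\le t$,
\[
\int u(s)^{p+q-1}\zeta\le X(t)^{1/2}\Big(\int u(s)^{p+2q-2}\Big)^{1/2}\lesssim X(t)^{1/2}(1+s)^{\beta-\frac a2-1}.
\]
Since $2\beta>\max\{1,a\}$, Lemma~\ref{lem:basic}(b) gives $X\lesssim(1+t)^{2\beta-a}+X^{1/2}(1+t)^{\beta-a/2}$. Hence $X\lesssim(1+t)^{2\beta-a}$, uniformly in $n$.

Next let $\zeta:=\min\{|x'|,n\}^k$ with $k>\max\{1,a\}$, and $Y(t):=\sup_{s\le t}\int u(s)^p\zeta^2$. The convective term in Lemma~\ref{lem:basic}(b) now vanishes. Since $|\nabla\zeta|^2\le k^2\zeta^{2-2/k}$, H\"older's inequality gives $Y\lesssim1+Y^{1-1/k}(1+t)^{1-a/k}$. Hence $Y\lesssim(1+t)^{k-a}$, uniformly in $n$.

Let $n\to\infty$. For $t\ge1$, the function $w(x):=t^\alpha u(t,t^{1/2}x',t^\beta x_N)$ then satisfies
\[
\int w^p\varrho\lesssim1,\qquad\varrho(x):=1+|x'|^{2k}+x_N^2.
\]
As $p<3$, we can take $k$ so large that $\frac{N-1}{2k}+\frac12<\frac1{p-1}$, which makes $\varrho^{-1/(p-1)}$ integrable. By H\"older's inequality, $\int_{\R^N\setminus K_R(1)}w\to0$ as $R\to\infty$, uniformly in $t\ge1$.
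\end{proof}

\section{Uniqueness of source-type solutions}\label{sec:unique}

We assume~\eqref{eq:range} in the rest of the paper. Following Chen and Perthame~\cite{CP}, we include the parabolic dissipation in the entropy inequality.

\begin{definition}[Entropy and source-type solutions]\label{def:entropy}
A function $0\le U\in L^\infty((s,\infty);L^1(\R^N))$ is an \emph{entropy solution} of the equation in~\eqref{eq:reduced} for $t>s$ if:

\noindent(a) (Regularity) For every $\tau>s$, $U$ is bounded and $\nabla_{x'}U$ is square integrable on $(\tau,\infty)\times\R^N$.

\noindent(b) (Entropy inequality) For every smooth convex $\eta$, in the sense of distributions,
\begin{equation}\label{eq:ei}
\partial_t\eta(U)+\pN\psi_\eta(U)-\dv_{x'}(B\nabla_{x'}\eta(U))+\eta''(U)B\nabla_{x'}U\cdot\nabla_{x'}U\le0.
\end{equation}
Linear functions $\eta$ show that $U$ is a distributional solution. It thus has a representative that is weakly-$*$ continuous in time with values in $L^\infty(\R^N)$, and we always use it. We call $U$ a \emph{source-type solution} with mass $M$ if $s=0$ and, in addition:

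\noindent(c) (Initial datum) $\int U(t)=M$ for all $t>0$, and $\int_{|x|>r}U(t)\to0$ as $t\to0^+$ for all $r>0$.
\end{definition}

\begin{proof}[Proof of uniqueness in Proposition~\ref{prop:source}]
Only the symmetric part of $B$ matters, so after a linear change of the variable $x'$ we may take $B=I$. Let $U$ and $\overline U$ be source-type solutions with the same mass $M$. If $N=1$, all references to $x'$ are to be omitted.

\smallskip
\noindent(i) \emph{The marginals.} We test the equation with $\varphi(x')\zeta(x_N/L)$, where $\varphi\in C_c^\infty(\R^{N-1})$ and $\zeta$ is a cut-off. As in~\eqref{eq:cutoff}, the convective term is $O(L^{-\min\{q,1\}})$. Letting $L\to\infty$, we see that the integral in $x_N$ of any entropy solution solves the heat equation in $x'$ and is bounded in $L^1(\R^{N-1})$. In particular, mass is conserved. Denoting by $\Gamma$ the heat kernel of $\R^{N-1}$, condition (c) gives
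\begin{equation}\label{eq:marginal}
\int_\R U(t)\dd x_N=\int_\R\overline U(t)\dd x_N=M\Gamma(t).
\end{equation}

\smallskip
\noindent(ii) \emph{Contraction.} Let $U$ and $W$ be any two entropy solutions. We double the variables as in~\cite{Kru,CP}, with $U=U(t,x)$ and $W=W(s,y)$. Let $\eta(r):=(r^2+\eps^2)^{1/2}$, $\Theta:=\eta(U-W)$ and $\psi(a,b):=\int_b^a\eta'(r-b)f'(r)\dd r$. We add the two inequalities~\eqref{eq:ei} and use the identity $\sum_{i<N}\partial_{x_i}\partial_{y_i}\Theta=-\eta''(U-W)\nabla_{x'}U\cdot\nabla_{y'}W$. This gives
\begin{multline*}
(\partial_t+\partial_s)\Theta+\pN\psi(U,W)+\partial_{y_N}\psi(W,U)-\sum_{i<N}(\partial_{x_i}+\partial_{y_i})^2\Theta\\
\le-\eta''(U-W)|\nabla_{x'}U-\nabla_{y'}W|^2\le0.
\end{multline*}
We let $\eps\to0$ and then concentrate the test function on the diagonal, to obtain
\[
\partial_t|U-W|+\pN|f(U)-f(W)|-\Delta_{x'}|U-W|\le0.
\]
Testing with the functions $\zeta_R$ of~\eqref{eq:cutoff}, taken nonnegative, shows that $\|U(t)-W(t)\|_1$ is nonincreasing outside a null set of times.

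\smallskip
\noindent(iii) \emph{Viscous approximation.} Let $\tau>0$ be a Lebesgue point of both $U$ and $\overline U$, regarded as functions of time with values in $L^1(\R^N)$. With $f_\kappa$ as in~\eqref{eq:fk}, on an interval containing the values of $U(\tau)$ and $\overline U(\tau)$, let $w_\kappa$ solve
\[
\partial_tw_\kappa-\Delta_{x'}w_\kappa-\kappa\pN^2w_\kappa+\pN f_\kappa(w_\kappa)=0\quad\text{for }t>\tau,\qquad w_\kappa(\tau)=U(\tau).
\]
These functions are uniformly bounded, and $\nabla_{x'}w_\kappa$ is bounded in $L^2$. By translation invariance and $L^1$-contraction they have a common $L^1$-modulus of continuity in $x$. The equation turns it into a local modulus of continuity in $t$, as in~\cite{Kru}.

Hence a subsequence converges in $C_{\rm loc}([\tau,\infty);L^1_{\rm loc}(\R^N))$ to some $W\ge0$ with $W(\tau)=U(\tau)$. By weak lower semicontinuity of the dissipation, $W$ is an entropy solution for $t>\tau$. It has mass $M$ by the argument of step (i), and so $W\in C([\tau,\infty);L^1(\R^N))$. Step (ii) and the choice of $\tau$ give $W=U$. Since the masses agree, $w_\kappa(t)\to U(t)$ in $L^1(\R^N)$ for every $t>\tau$. We define $\overline w_\kappa$ from $\overline U$ in the same way.

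\smallskip
\noindent(iv) \emph{Shifted primitives.} For $r>0$, let
\[
Y(t,x):=\int_{-\infty}^{x_N-2r}w_\kappa(t,x',y)\dd y-\int_{-\infty}^{x_N}\overline w_\kappa(t,x',y)\dd y,\qquad
h(x'):=\int_{|y|>r}(U+\overline U)(\tau,x',y)\dd y.
\]
The marginals of $w_\kappa$ and $\overline w_\kappa$ equal $M\Gamma(t)$, so $Y$ is bounded, and so is $h$. Integrating the equations in $x_N$ and subtracting, we get
\[
\partial_tY-\Delta_{x'}Y-\kappa\pN^2Y+c(t,x)\pN Y=0,
\]
where $c$ is a difference quotient of $f_\kappa$, hence bounded.

We have $Y(\tau)\le h$. Indeed, if $x_N\le r$, then $Y(\tau)\le\int_{-\infty}^{-r}U(\tau)\dd y$. If $x_N>r$, then~\eqref{eq:marginal} gives $Y(\tau)\le\int_r^\infty\overline U(\tau)\dd y$. The function $\Gamma(t-\tau)*h$ does not depend on $x_N$ and solves the same linear equation as $Y$. By the maximum principle for bounded solutions, $Y(t)\le\Gamma(t-\tau)*h$. We integrate in $x'$ and let $\kappa\to0$:
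\[
\int_{\R^{N-1}}\sup_{x_N}\Big(\int_{-\infty}^{x_N-2r}U(t)\dd y-\int_{-\infty}^{x_N}\overline U(t)\dd y\Big)^+\dd x'\le\int_{|x_N|>r}(U+\overline U)(\tau).
\]
The right-hand side tends to $0$ as $\tau\to0$. Letting then $r\to0$, and exchanging $U$ and $\overline U$, we find that the two primitives coincide. Thus $U=\overline U$.
\end{proof}

\section{Compactness and homogenization}\label{sec:hom}

In this section $u\ge0$ is a solution with mass $M$. For $\lambda\ge1$ we set
\[
u_\lambda(t,x):=\lambda^\alpha u(\lambda t,\lambda^{1/2}x',\lambda^\beta x_N),\qquad A^\lambda(t,x):=A(\lambda t,\lambda^{1/2}x',\lambda^\beta x_N),
\]
and $D:=(\nabla_{x'},\delta\pN)$, where $\delta:=\lambda^{1/2-\beta}\to0$ as $\lambda\to\infty$. Identity~\eqref{eq:entropy} becomes
\begin{equation}\label{eq:rescaled}
\partial_t\eta(u_\lambda)+\pN\psi_\eta(u_\lambda)=D\cdot(A^\lambda D\eta(u_\lambda))-\eta''(u_\lambda)A^\lambda Du_\lambda\cdot Du_\lambda.
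\end{equation}
Theorem~\ref{thm:decay} and Lemma~\ref{lem:basic} give, with $C$ independent of $\lambda$,
\begin{equation}\label{eq:bounds}
\|u_\lambda(t)\|_1=M,\qquad\|u_\lambda(t)\|_\infty\le Ct^{-\alpha},\qquad\int_\tau^\infty\!\!\int|Du_\lambda|^2\le C\tau^{-\alpha}.
\end{equation}
If $\chi\ge0$ is piecewise continuous and integrable on $[0,\infty)$, we may also take $\eta''=\chi$ in Lemma~\ref{lem:basic}(a). Since then $\eta(s)\le s\int_0^\infty\chi$,
\begin{equation}\label{eq:levels}
\nu\iint_Q\chi(u_\lambda)|Du_\lambda|^2\le M\int_0^\infty\chi.
\end{equation}

\subsection{Strong convergence}
We have no control of translations in $x_N$. We therefore use Tartar's method of compensated compactness~\cite{Tar} in the variables $(t,x_N)$, with a truncated version of the entropies of Chen and Lu; see~\cite{Lu}. The method was used for large-time limits in one dimension in~\cite{CIP,DIQ}.

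We need two facts~\cite{Ev}. \emph{Murat's lemma}: a sequence that is bounded in $W^{-1,\infty}$, and is the sum of a sequence bounded in $L^1_{\rm loc}$ and one precompact in $H^{-1}_{\rm loc}$, is precompact in $H^{-1}_{\rm loc}$. \emph{The div-curl lemma}: if two sequences of planar vector fields converge weakly-$*$ in $L^\infty$ and their divergences are precompact in $H^{-1}_{\rm loc}$, then their determinant converges weakly-$*$ to the determinant of the limits.

\begin{lemma}\label{lem:compact}
Every sequence $\lambda\to\infty$ has a subsequence along which $u_\lambda$ converges a.e. in $Q$.
\end{lemma}

\begin{proof}
We may assume that $u_\lambda$ generates a Young measure $\pi=\pi_{t,x}$, and we denote by $\langle\cdot\rangle$ the average with respect to it. Let $0\le\chi\in C_c^\infty((0,\infty))$. We define Lipschitz functions, vanishing at $0$, by
\[
\eta_1'=\chi,\qquad\psi_1'=\eta_2'=\chi f',\qquad\psi_2'=\chi(f')^2,
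\]
so that $\psi_i=\psi_{\eta_i}$.

We convolve~\eqref{eq:rescaled} for $\eta_i$ in the variable $x'$ with a mollifier $\rho_r$ of radius $r$, and freeze $x'$. (If $N=1$ there is nothing to convolve.) By~\eqref{eq:bounds}, on $\{t>\tau\}$ the right-hand side is the sum of three distributions in $(t,x_N)$. The derivatives in $x'$ fall on $\rho_r$ and give a term bounded in $L^2$. The derivative $\delta\pN$ gives a term tending to zero in $H^{-1}$. The dissipation gives a term bounded in $L^1$. Murat's lemma and the div-curl lemma show that, for every $x'$,
\begin{multline*}
(\rho_r*\eta_1(u_\lambda))(\rho_r*\psi_2(u_\lambda))-(\rho_r*\eta_2(u_\lambda))(\rho_r*\psi_1(u_\lambda))\\
\rightharpoonup(\rho_r*\langle\eta_1\rangle)(\rho_r*\langle\psi_2\rangle)-(\rho_r*\langle\eta_2\rangle)(\rho_r*\langle\psi_1\rangle).
\end{multline*}
By dominated convergence, this also holds in $\mathcal D'(Q)$.

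Since $\nabla_{x'}u_\lambda$ is bounded in $L^2(\{t>\tau\})$, removing the mollifier changes each factor by $O(r)$ in that space, uniformly in $\lambda$. Letting $r\to0$ we obtain $\langle\eta_1\psi_2-\eta_2\psi_1\rangle=\langle\eta_1\rangle\langle\psi_2\rangle-\langle\eta_2\rangle\langle\psi_1\rangle$ a.e., that is,
\[
\iint\Big[\int_a^b\chi\int_a^b\chi(f')^2-\Big(\int_a^b\chi f'\Big)^2\Big]\dd\pi(a)\dd\pi(b)=0.
\]
The integrand is nonnegative by the Cauchy--Schwarz inequality. It is positive unless $\int_a^b\chi=0$, because $f'$ is strictly monotone on $(0,\infty)$. We use countably many $\chi$ whose positivity sets cover $(0,\infty)$, and conclude that $\pi$ is a Dirac mass a.e. The lemma follows.
\end{proof}

\subsection{The effective matrix}
Here $N\ge2$ and~\eqref{eq:medium} holds. The first assertion of the next lemma is standard~\cite{JKO}.

\begin{lemma}\label{lem:pot}
Let $\xi\in L^2(\Omega)^N$ satisfy $\E\xi=0$ and $\E[\xi_i\partial_jg]=\E[\xi_j\partial_ig]$ for all $g\in\mathcal S$ and all $i,j$. Then $\xi\in\mathcal V_{\rm slow}$. If moreover $\xi_N=0$, then $\xi\in\mathcal V_{\rm fast}$.
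\end{lemma}

\begin{proof}
Let $e^{s\Delta}$ denote convolution along the orbits of $(T_y)$ with the heat kernel of $\R^N$. It maps bounded random variables into $\mathcal S$, and $\partial_je^{s\Delta}$ is bounded on $L^2(\Omega)$. It converges strongly to the identity as $s\to0$, and to $\E$ as $s\to\infty$ by the mean ergodic theorem. The hypothesis gives $\partial_je^{s\Delta}\xi_i=\partial_ie^{s\Delta}\xi_j$. Therefore
\[
g:=-\int_a^b\sum_i\partial_ie^{s\Delta}\xi_i\dd s\quad\text{satisfies}\quad\nabla g=e^{a\Delta}\xi-e^{b\Delta}\xi,
\]
and the right-hand side tends to $\xi$ as $a\to0$ and $b\to\infty$. If $g_n$ is the truncation of $g$ at height $n$, then $e^{s\Delta}g_n\in\mathcal S$, and its gradient tends to $\nabla g$ as $n\to\infty$ and then $s\to0$.

If $\xi_N=0$, then $g$ is invariant under the shifts in the direction $e_N$, and so is $e^{s\Delta}g_n$. After setting the latter equal to zero on an invariant null set, $\partial_Ne^{s\Delta}g_n$ vanishes identically.
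\end{proof}

Let us define $\Omega_0$. We choose a countable set $\mathcal S_0\subset\mathcal S$ containing dense subsets of $\mathcal S$ and of $\{g\in\mathcal S:\partial_Ng=0\}$ for the norm $\|g\|_{L^2(\Omega)}+\|\nabla g\|_{L^2(\Omega)}$. It is dense in $L^2(\Omega)$. Let $\mathcal G$ be the countable set of finite products of the constant $1$, the entries of $\bA$, the elements of $\mathcal S_0$ and their first derivatives.

We use the ergodic theorem of Dunford and Zygmund~\cite[Chapter~6]{Kre}. It states that, for bounded $g$ and a.e.~$\omega$, the averages of $g(T_y\omega)$ over coordinate boxes with a vertex at the origin converge to $\E g$ when all side lengths tend to infinity, at arbitrary rates. We let $\Omega_0$ be the set where this holds for all $g\in\mathcal G$. For periodic media it holds for every $\omega$, since a box is a union of lattice cells up to a boundary layer of bounded width.

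We fix $\omega\in\Omega_0$ and write $g^\lambda(x):=g(T_{(\lambda^{1/2}x',\lambda^\beta x_N)}\omega)$. The indicator functions of the above boxes span a dense subspace of $L^1(\R^N)$, so
\begin{equation}\label{eq:ergodic}
g^\lambda\rightharpoonup\E g\quad\text{weakly-$*$ in }L^\infty(\R^N)\quad\text{for all }g\in\mathcal G.
\end{equation}

\begin{lemma}\label{lem:hom}
Assume that $u_\lambda\to U$ a.e. along a sequence $\lambda\to\infty$. Let $\theta\in C^1([0,\infty))$, $z_\lambda:=\theta(u_\lambda)$ and $z:=\theta(U)$. Then:

\noindent{\rm (a)} The first $N-1$ components of $A^\lambda Dz_\lambda$ converge weakly in $L^2_{\rm loc}(Q)$ to $B\nabla_{x'}z$.

\noindent{\rm (b)} For $0\le\varphi\in C_c^\infty(Q)$, \ $\liminf\iint\varphi A^\lambda Dz_\lambda\cdot Dz_\lambda\ge\iint\varphi B\nabla_{x'}z\cdot\nabla_{x'}z$.
\end{lemma}

\begin{proof}
We work in an open set $O\Subset Q$, on which $u_\lambda\le K$ for some $K$. By~\eqref{eq:levels}, replacing $\theta$ by another function $\tilde\theta$ changes $Dz_\lambda$ by at most $C\|\theta'-\tilde\theta'\|_{L^2(0,K)}$ in $L^2(O)$. The same holds for the weak limit $\nabla_{x'}z$. We may thus assume that $\theta'\in C_c^\infty((0,\infty))$. It also suffices to argue along a subsequence of an arbitrary subsequence.

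\smallskip
\noindent(i) \emph{The two-scale limit.} We follow Zhikov and Pyatnitskii~\cite{ZP}, with an anisotropic scaling. For a finite sum $\Phi=\sum\varphi_ig_i$ with $\varphi_i\in L^2(O)^N$ and $g_i\in\mathcal G$, let $\Phi^\lambda:=\sum\varphi_ig_i^\lambda$. By~\eqref{eq:ergodic}, $\|\Phi^\lambda\|_{L^2(O)}\to\|\Phi\|_{L^2(O\times\Omega)}$. Along a subsequence, $g^\lambda Dz_\lambda$ converges weakly in $L^2(O)$ for each $g\in\mathcal G$. The Riesz representation theorem then gives $Z\in L^2(O\times\Omega)^N$ such that
\begin{equation}\label{eq:twoscale}
\iint_ODz_\lambda\cdot\Phi^\lambda\to\iint_O\E[Z\cdot\Phi]\qquad\text{for all such }\Phi.
\end{equation}
Since $z_\lambda\to z$ boundedly and $\delta\to0$, we have $\E Z=(\nabla_{x'}z,0)$. By~\eqref{eq:medium}, $A^\lambda-\bA^\lambda$ is bounded and tends to zero in measure on $O$. So $A^\lambda$ may be replaced by $\bA^\lambda$ in any integral that contains a factor $\Phi^\lambda$.

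\smallskip
\noindent(ii) \emph{Oscillating test functions.} Let $\eps:=\lambda^{-1/2}$, $\varphi\in C_c^\infty(O)$, $g\in\mathcal S_0$ and $\Psi:=\eps\varphi g^\lambda$. Then
\[
\Psi=O(\eps),\qquad\partial_t\Psi=O(\eps),\qquad D\Psi=\varphi(\nabla g)^\lambda+O(\eps)
\]
uniformly. Passing to the limit in the identity $\iint D_iz_\lambda D_j\Psi=\iint D_jz_\lambda D_i\Psi$, we get $\E[Z_i\partial_jg]=\E[Z_j\partial_ig]$ for a.e.~$(t,x)$. By density and Lemma~\ref{lem:pot}, $Z-\E Z\in\mathcal V_{\rm slow}$ a.e.

We now test~\eqref{eq:rescaled} with $\Psi$, for any $\eta$ with $\eta'\in C_c^\infty((0,\infty))$. The dissipation is bounded in $L^1(O)$, and $\eps\pN=\lambda^{\beta-1}D_N$. Hence
\begin{equation}\label{eq:osc}
\lambda^{\beta-1}\iint\varphi g^\lambda D_N\psi_\eta(u_\lambda)+\iint\varphi A^\lambda D\eta(u_\lambda)\cdot(\nabla g)^\lambda=O(\eps).
\end{equation}
Both integrals are bounded, because $\eta$ and $\psi_\eta$ are Lipschitz.

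\smallskip
\noindent(iii) \emph{Slow convection.} If $q>1$, then $\beta<1$, and the first term in~\eqref{eq:osc} tends to zero. The choice $\eta=\theta$ gives $\E[\bA Z\cdot\nabla g]=0$ a.e., for all $g\in\mathcal S_0$.

\smallskip
\noindent(iv) \emph{Fast convection.} If $q<1$, then $\beta>1$. We first choose $\eta'=\theta'/f'$, so that $D_N\psi_\eta(u_\lambda)=D_Nz_\lambda$. Dividing~\eqref{eq:osc} by $\lambda^{\beta-1}$, we get $\E[gZ_N]=0$ a.e. for all $g\in\mathcal S_0$. Thus $Z_N=0$, and Lemma~\ref{lem:pot} gives $Z-\E Z\in\mathcal V_{\rm fast}$ a.e.

Next we choose $\eta=\theta$ and $g\in\mathcal S_0$ with $\partial_Ng=0$. Then $g^\lambda$ does not depend on $x_N$, and the first term in~\eqref{eq:osc} equals $-\eps\iint g^\lambda\psi_\theta(u_\lambda)\pN\varphi=O(\eps)$. Hence $\E[\bA Z\cdot\nabla g]=0$ a.e. for these $g$.

\smallskip
\noindent(v) \emph{Conclusion.} In both cases, for a.e.~$(t,x)$, $Z-\E Z$ belongs to $\mathcal V$ and $\bA Z$ is orthogonal to $\mathcal V$. By uniqueness for~\eqref{eq:cell},
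\[
Z=\sum_{j<N}(e_j+\xi^j)\,\partial_{x_j}z.
\]
Part (a) now follows from~\eqref{eq:twoscale} and~\eqref{eq:B}. For (b), we expand $A^\lambda(Dz_\lambda-\Phi^\lambda)\cdot(Dz_\lambda-\Phi^\lambda)\ge0$ and obtain
\[
\liminf\iint\varphi A^\lambda Dz_\lambda\cdot Dz_\lambda\ge\iint\varphi\,\E[\bA Z\cdot\Phi+\bA\Phi\cdot Z-\bA\Phi\cdot\Phi].
\]
We let $\Phi\to Z$ in $L^2(O\times\Omega)^N$, and note that $\E[\bA Z\cdot Z]=B\nabla_{x'}z\cdot\nabla_{x'}z$ by~\eqref{eq:B}.
\end{proof}

\section{Large-time behaviour}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main} and end of the proof of Proposition~\ref{prop:source}]
By~\eqref{eq:decay}, self-similarity and interpolation, it will be enough to prove~\eqref{eq:conv} for $p=1$. In the first two steps $u_0\ge0$.

\smallskip
\noindent(i) \emph{Identification of the limit.} By Lemma~\ref{lem:compact}, any sequence $\lambda\to\infty$ has a subsequence along which $u_\lambda\to U$ a.e. The bounds~\eqref{eq:bounds} give the regularity required in Definition~\ref{def:entropy}.

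Let $\eta$ be smooth and convex. In~\eqref{eq:rescaled}, the term $\delta\pN(A^\lambda D\eta(u_\lambda))_N$ tends to zero in $\mathcal D'(Q)$. If $N=1$, we drop the dissipation and obtain~\eqref{eq:ei}. If $N\ge2$, we obtain it from Lemma~\ref{lem:hom}, using part (a) with $\theta=\eta$ and part (b) with $\theta'=\sqrt{\eta''}$.

By the equation, $\partial_tu_\lambda$ is bounded in $L^2_{\rm loc}((0,\infty);H^{-1}_{\rm loc}(\R^N))$. Hence $u_\lambda(t)\rightharpoonup U(t)$ weakly-$*$ in $L^\infty(\R^N)$ for every $t>0$. Lemma~\ref{lem:tail} says that
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\,\sup_{\lambda t\ge1}\int_{\R^N\setminus K_R(t)}u_\lambda(t)=0.
\end{equation}
Therefore $\int U(t)=M$, and the mass of $U(t)$ outside $K_R(t)$ tends to zero as $R\to\infty$, uniformly in $t>0$. Since $K_R(t)$ shrinks to the origin as $t\to0$, $U$ is a source-type solution with mass $M$.

By Section~\ref{sec:unique}, $U=U_M$ does not depend on the subsequence, so the whole family converges. The identity $(u_\lambda)_\mu=u_{\lambda\mu}$ shows that $U_M$ is self-similar. Every admissible $B$ is the effective matrix of the constant medium $\operatorname{diag}(B,1)$, so Proposition~\ref{prop:source} is proved.

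\smallskip
\noindent(ii) \emph{Convergence at a fixed time.} Take a subsequence as above. By~\eqref{eq:bounds} and~\eqref{eq:tight}, $u_\lambda(s)\to U_M(s)$ in $L^2(\R^N)$ for a.e.~$s\in(0,1)$. The $L^2$-norm of $u_\lambda$ is nonincreasing in time, so
\[
\limsup\|u_\lambda(1)\|_2\le\|U_M(s)\|_2=s^{-\alpha/2}\|U_M(1)\|_2.
\]
Letting $s\to1$, we see that the weak convergence of $u_\lambda(1)$ to $U_M(1)$ is strong in $L^2(\R^N)$. By~\eqref{eq:tight} it is also strong in $L^1(\R^N)$. Since the original sequence was arbitrary,
\[
\|u(\lambda)-U_M(\lambda)\|_1=\|u_\lambda(1)-U_M(1)\|_1\to0\qquad\text{as }\lambda\to\infty.
\]
Applying this to ordered data, and using Lemma~\ref{lem:comp}, we also get
\begin{equation}\label{eq:order}
U_m\le U_{m'},\qquad\|U_{m'}(t)-U_m(t)\|_1=m'-m\qquad\text{for }0\le m\le m'.
\end{equation}

\smallskip
\noindent(iii) \emph{Solutions that change sign.} By Lemma~\ref{lem:basic}, the masses $m_\pm(t):=\int u^\pm(t)$ decrease to limits $M_\pm$, and $M_+-M_-=M$. Given $s>0$, let $v$ be the solution for $t\ge s$ with $v(s)=u^+(s)$. By Lemma~\ref{lem:comp}, $u^+\le v$, and so
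\[
\|v(t)-u^+(t)\|_1\le m_+(s)-M_+.
\]
Hypothesis~\eqref{eq:medium} is unaffected by a shift in time, and $\|U_m(t-s)-U_m(t)\|_1\to0$ as $t\to\infty$ by self-similarity. Step (ii) therefore gives $\|v(t)-U_{m_+(s)}(t)\|_1\to0$. In view of~\eqref{eq:order},
\[
\limsup_{t\to\infty}\|u^+(t)-U_{M_+}(t)\|_1\le2(m_+(s)-M_+).
\]
Letting $s\to\infty$, we get $\|u^+(t)-U_{M_+}(t)\|_1\to0$. The same argument applied to $-u$ gives $\|u^-(t)-U_{M_-}(t)\|_1\to0$. Using~\eqref{eq:order} once more,
\[
0=\int\min\{u^+(t),u^-(t)\}\to\int\min\{U_{M_+}(1),U_{M_-}(1)\}=\min\{M_+,M_-\}.
\]
Hence one of the two masses vanishes, and $U_{M_+}-U_{M_-}=U_M$. This proves~\eqref{eq:conv}.
\end{proof}

\end{document}
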